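\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\G}{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

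\begin{document}

\title{Commutators in $\SL_2$ and the group of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a ring of $S$-integers in a number field. We prove that the commutator equation obeys the profinite local to global principle in all sufficiently deep finite index subgroups of $\SL_2(D)$ if and only if $D$ has finitely many units. The positive half extends from the Bianchi groups to all lattices in $\PSL_2(\C)$, and rests on the principle for free products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a group and $Z\in G$. We study the equation
\begin{equation}\label{comm}
[X,Y]:=XYX^{-1}Y^{-1}=Z .
\end{equation}
We call $Z$ a \emph{Hasse failure} in $G$ if \eqref{comm} can be solved in every finite quotient of $G$ but not in $G$. If there is no such $Z$, then $G$ satisfies the profinite Hasse principle for commutators, which we shorten to \emph{the principle}.

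Khelif \cite{Khe} proved the principle for free groups. Ghosh, Meiri and Sarnak \cite{GMS} took up the groups $\G_D=\SL_2(D)$, where $D$ is the ring of $S$-integers of a number field $K$ and $S$ is a finite set of places containing the archimedean ones. They proved the principle for $D=\Z$, and found infinitely many conjugacy classes of failures for $D=\Z[\frac1\ell]$ with $\ell\equiv\pm1\pmod 5$ prime. They left open the case of a general free product of two cyclic groups \cite[Remark 2.7]{GMS}, and that of the Bianchi groups, where $D$ is imaginary quadratic \cite[\S3.3]{GMS}. More recently, Wu \cite{Wu} gave counterexamples in surface groups to a variant in which only the reductions of one representation modulo maximal ideals are tested.

Our main result treats every $D$. It shows that, in deep subgroups of finite index, the answer is decided by the units.

\begin{theorem}\label{main}\
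\begin{enumerate}[label=\upshape(\Roman*).]
\item If $D^\times$ is finite, then $\G_D$ has a finite index subgroup $\G_0$ such that every finitely generated subgroup of $\G_0$ satisfies the principle. For $D=\Z$ one can take $\G_0=\G_D$.
\smallskip
\item If $D^\times$ is infinite, then every finite index subgroup of $\G_D$ contains a finite index subgroup with infinitely many conjugacy classes of Hasse failures. If moreover some place in $S$ is not complex, then every finite index subgroup of $\G_D$, including $\G_D$ itself, has infinitely many such classes.
\end{enumerate}
\end{theorem}

Part (I) follows from two more general statements. The first is that a free product of two non-trivial residually finite groups satisfies the principle if and only if both factors satisfy it and are conjugacy separable (Theorem \ref{free}). This settles the question about cyclic factors. The second is that the conclusion of (I) holds for every lattice in $\PSL_2(\C)$, arithmetic or not (Theorem \ref{klein}).

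We outline the proof of (I). Suppose that $d\in G$ equals $[x,y]$ in the profinite completion of $G$, and let $H$ be the closed subgroup generated by $x$ and $y$. When $G$ is a free product of finite and infinite cyclic groups, the argument of \cite{Khe} and \cite{GMS} reduces the problem to two cyclic factors. In \cite{GMS} the orders $2,3,\infty$ are then handled by a case analysis. We treat all orders together, by comparing the degrees of two traces along a one-parameter family of representations.

A lattice in $\PSL_2(\C)$ is not a free product, and that reduction is no longer available. Instead we arrange that the axis of $d$ crosses ten disjoint surfaces, whose groups generate a free product which is a retract. Having only two generators, $H$ meets at least eight of the ten profinite surface groups trivially. This produces homomorphisms to free products $Q*F$, with $Q$ finite and $F$ free, which record how the axis crosses these surfaces. The image of $d$ is a commutator by the first step, and its spelling leads to an identity $d=[k,h]$ in $H$ where $k$ lies in cosets of two different surface groups. Such a $k$ must belong to the lattice, and conjugacy separability finishes the proof.

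The proof of (II) is arithmetic. The failures of \cite{GMS} have traces $2+20\nu^2$ and come from Markoff surfaces with no $D$-points. That method cannot succeed for $D=\Z[\frac16]$, where every Markoff surface has points \cite[\S4]{GMS}. We use a reciprocity law which involves an entry of $Z$ as well as its trace. For instance,
\begin{equation}\label{example}
\begin{bmatrix}2&29\\5&73\end{bmatrix}
\end{equation}
is a Hasse failure in $\SL_2(\Z[\frac16])$. For every $M>1$, the traces of the failures in $\SL_2(\Z[\frac1M])$ contain an infinite arithmetic progression. When all the places in $S$ are complex we use unipotent matrices instead.

Theorem \ref{main} does not decide the principle for $\G_D$ itself when $D$ is the ring of integers of a totally imaginary field. In particular, the question of \cite{GMS} on Bianchi groups is answered here only after passing to a subgroup of finite index. That subgroup is not explicit, and we do not claim that it is a congruence subgroup.

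\section{Local to global principle for the commutator word in free products}\label{sec2}

\begin{notation}\
\begin{enumerate}
\item We regard a residually finite group $G$ as a subgroup of its profinite completion $\wh G$, and write $\ol W$ for the closure of $W$ in $\wh G$. A subgroup $W\le G$ is \emph{separable} if $\ol W\cap G=W$.
\item If $U\le\wh G$ is open, we put $G_U=G\cap U$. The completion of $G_U$ is $U$.
\item By compactness, an element of $G$ is a commutator in every finite quotient if and only if it is a commutator in $\wh G$. The group $G$ is \emph{conjugacy separable} if elements of $G$ which are conjugate in $\wh G$ are conjugate in $G$.
\item A profinite group is \emph{$2$-generated} if two of its elements generate a dense subgroup.
\item A group is \emph{plain} if it is a free product of finitely many groups, each of them finite or infinite cyclic.
\end{enumerate}
\end{notation}

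\begin{theorem}\label{free}\
\begin{enumerate}[label=\upshape(\alph*)]
\item Every plain group satisfies the principle.
\item Let $A$ and $B$ be non-trivial residually finite groups. Then $A*B$ satisfies the principle if and only if $A$ and $B$ both satisfy it and are conjugacy separable.
\end{enumerate}
\end{theorem}

Part (b) is proved in Section \ref{sec33}. Part (a) rests on two propositions. The first adapts Khelif's reduction, in the form given in \cite[\S2.1]{GMS}, to allow non-cyclic finite factors.

\begin{proposition}\label{reduction}
Let $G$ be plain, let $H\le\wh G$ be closed and $2$-generated, and let $\Phi\subset H\cap G$ be finite. There are a subgroup $\Lambda$ with $\Phi\subset\Lambda\le H\cap G$ and a continuous epimorphism $H\to\wh\Lambda$ which is the identity on $\Lambda$, such that $\Lambda$ is finite, or infinite cyclic, or a free product of two non-trivial cyclic groups.
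\end{proposition}

\begin{proposition}\label{twocyclic}
Let $\Lambda=\langle a\rangle*\langle b\rangle$, with non-trivial cyclic factors of arbitrary orders. If $d\in\Lambda$ is the commutator of two topological generators of $\wh\Lambda$, then $d$ is conjugate in $\Lambda$ to $[a^i,b^j]$ for some integers $i,j$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{free}(a)]
Let $d\in G$ equal $[x,y]$ in $\wh G$. Apply Proposition \ref{reduction} to $H=\ol{\langle x,y\rangle}$ and $\Phi=\{d\}$. Then $d$ is the commutator of two topological generators of $\wh\Lambda$. If $\Lambda$ is finite we are done, and if it is cyclic then $d=1$. Proposition \ref{twocyclic} covers the remaining case.
\end{proof}

\begin{corollary}\label{modular}
Every finitely generated subgroup $\Delta$ of $\SL_2(\Z)$ satisfies the principle.
\end{corollary}

\begin{proof}
Let $Z\in\Delta$ be a commutator in $\wh\Delta$. By the Kurosh subgroup theorem the image of $\Delta$ in $\PSL_2(\Z)$ is plain, so $Z=\pm[X,Y]$ with $X,Y\in\Delta$. As in \cite{GMS}, the sign is $+$, because $Z$ dies in the finite abelianization of $\SL_2(\Z)$ and $-I$ does not.
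\end{proof}

\subsection{Proof of Proposition \ref{reduction}}

We begin with a lower bound for the number of generators. Bounds of this type were obtained by Ab\'ert and Heged\H{u}s \cite{AH}. We include a proof of the case we need.

\begin{lemma}\label{rank}
If $A$ is a non-cyclic finite group and $B$ is a non-trivial finite group, then $\wh{A*B}$ is not $2$-generated.
\end{lemma}

\begin{proof}
For a finite $\F_p[A]$-module $V$ put
\[
e(V)=\dim H^1(A,V)-\dim H^0(A,V)=\dim Z^1(A,V)-\dim V ,
\]
and use the same notation for other finite groups. By Shapiro's lemma, $e$ is unchanged by induction from a subgroup.

A minimal non-cyclic subgroup of $A$ is $C_p\times C_p$, or the quaternion group of order $8$ (take $p=2$), or $C_p\rtimes C_{q^r}$ with $p\ne q$ primes and a non-trivial action \cite{MM}. In the first two cases the trivial module $\F_p$ has $e=1$. In the third, the conjugation module $C_p$ has $H^0=0$ and $H^1\neq0$. So $A$ has a module $V$ over $\F_p$ with $e(V)>0$.

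Take a subgroup of $B$ of prime order. If the order is $p$, its trivial module has $e=0$. Otherwise it has a non-trivial simple module over $\F_p$, for which $H^0=0$. So $B$ has a module $V'\ne0$ over $\F_p$ with $e(V')\ge0$.

After replacing $V$ and $V'$ by direct powers, we may identify their underlying vector spaces. This gives an $A*B$-module $M$ with
\[
\dim Z^1(A*B,M)=\dim Z^1(A,M)+\dim Z^1(B,M)>2\dim M .
\]
Each of these cocycles extends continuously to $\wh{A*B}$, and is determined by its values on topological generators. Hence two generators do not suffice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
The group $G$ acts without inversions on a locally finite tree $T$, with trivial edge stabilizers and finite vertex stabilizers. Let $J$ be a finite subtree containing a vertex $v$ and the set $\Phi v$. The set $E=\{g\in G: gJ\cap J\ne\emptyset\}$ is finite and contains $\Phi$. Choose an open subgroup $U\supset H$ with $U\cap E=H\cap E$, and let $\Lambda$ be generated by $U\cap E$. Then $\Phi\subset\Lambda\le H\cap G$.

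The set $\Lambda J$ is a subtree, and any $g\in G_U$ with $g\Lambda J\cap\Lambda J\neq\emptyset$ lies in $\Lambda$. Thus $\Lambda\backslash\Lambda J$ is a finite connected subgraph of the graph of groups $G_U\backslash T$, with the same vertex groups. The edge groups are trivial, so $\Lambda$ is plain and is a free factor of $G_U$. A retraction $G_U\to\Lambda$ extends to $U\to\wh\Lambda$. Its restriction to $H$ is onto, since $H$ contains $\Lambda$.

In particular $\wh\Lambda$ is $2$-generated. Write $\Lambda$ as a free product of non-trivial finite or infinite cyclic groups. If there are at least three factors, or two factors which are not both cyclic, then $\Lambda$ maps onto a group $A*B$ as in Lemma \ref{rank}. (A free product of two non-trivial groups maps onto a non-cyclic finite group, being non-abelian and, in our situation, residually finite.) This is impossible, so $\Lambda$ has the stated form.
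\end{proof}

\begin{corollary}\label{three}
Let $Q_1,Q_2,Q_3$ be finite groups, and let $H$ be a closed $2$-generated subgroup of the completion of $Q_1*Q_2*Q_3$. Then $H\cap Q_i=1$ for some $i$.
\end{corollary}

\begin{proof}
Otherwise choose $1\neq g_i\in H\cap Q_i$ and apply Proposition \ref{reduction} to $\Phi=\{g_1,g_2,g_3\}$. The group $\Lambda$ has at most two conjugacy classes of maximal finite subgroups. So two of the $g_i$ are conjugate into one finite subgroup, and hence into one factor $Q_j$. Projecting to $Q_1\times Q_2\times Q_3$ gives a contradiction.
\end{proof}

\subsection{Trace computations}

For a $2\times2$ matrix $g$ write $\tau(g)=\Tr g-2$.

\begin{proof}[Proof of Proposition \ref{twocyclic}]
Let $d=[x,y]$, where $x,y$ generate $\wh\Lambda$ topologically. We may assume that $d\ne1$. The abelianization of $\Lambda$ is residually finite, so $d$ lies in the derived subgroup $\Lambda'$. Hence $d$ is not conjugate into a factor, and after conjugation
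\[
d=a^{i_1}b^{j_1}\cdots a^{i_r}b^{j_r},
\]
with all $2r$ syllables non-trivial and $r\ge2$.

Choose $\alpha,\beta\in\C^\times$ of the same orders as $a,b$, and let $R=\Z[\alpha^{\pm1},\beta^{\pm1},z]\subset\C[z]$. The formulas
\[
\rho(a^i)=\begin{bmatrix}\alpha^i&\alpha^i-1\\0&1\end{bmatrix},\qquad
\rho(b^j)=\begin{bmatrix}1&0\\(\beta^j-1)z&\beta^j\end{bmatrix}
\]
define a homomorphism $\rho:\Lambda\to\GL_2(R)$. The matrix $\rho(a^ib^j)$ is linear in $z$, and the coefficient of $z$ is $(\beta^j-1)\mat{\alpha^i-1}{0}{1}{0}$. Therefore $\tau(\rho(d))$ has degree $r$ in $z$, with leading coefficient $\prod_s(\alpha^{i_s}-1)(\beta^{j_s}-1)\ne0$. In the same way $\tau(\rho([a,b]))$ has degree $2$.

Let $R_1$ be a finite quotient ring of $R$. The induced map $\Lambda\to\GL_2(R_1)$ extends to $\wh\Lambda$, and its image is generated by the images of $x$ and $y$. By Lemma \ref{divide}, $\tau(\rho(d))$ divides $\tau(\rho([a,b]))$ in $R_1$. The finitely generated commutative ring $R/(\tau(\rho(d)))$ is residually finite \cite{OR}, so the divisibility holds in $R$. Comparing degrees gives $r=2$. Since $d\in\Lambda'$, we conclude that $d=a^{i_1}b^{j_1}a^{-i_1}b^{-j_1}$.
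\end{proof}

\section{Commutators in groups acting on trees}\label{sec3}

Throughout this section $G$ is residually finite and acts without inversions on a tree $T$. We fix a hyperbolic element $d\in G$ with axis $L$, oriented in the direction of translation. We assume that $d=[x,y]$ with $x,y\in\wh G$, and put $H=\ol{\langle x,y\rangle}$.

\begin{proposition}\label{edges}
Let $m=1$ or $m=8$. Let $e_1,\dots,e_m$ be edges of $L$, listed in order and lying in distinct $G$-orbits, such that no other edge of $\bigcup_iGe_i$ lies between $e_1$ and $e_m$. Suppose that each stabilizer $W_i=G_{e_i}$ is separable and that $H\cap\ol{W_i}=1$. Then $d=[k,h]$ for some $k,h\in H$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item $k\in G\,\ol{W_1}$, if $m=1$;
\item $k\in G\,\ol{W_j}\cap G\,\ol{W_{j+1}}$ for some $1\le j\le7$, if $m=8$.
\end{enumerate}
\end{proposition}

The hypothesis $H\cap\ol{W_i}=1$ concerns the unknown solution $(x,y)$. The next statement replaces it by a condition on $G$.

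\begin{proposition}\label{criterion}
Let $e_1,\dots,e_{10}$ be consecutive edges of $L$ in distinct $G$-orbits. Suppose that their stabilizers generate the free product $W=W_1*\dots*W_{10}$, and that $W$ is a retract of $G$. Then $d=[k,h]$ for some $k\in H\cap G$ and $h\in H$.
\end{proposition}

\begin{proof}
Composing the retraction with the projection $W\to W_i$ gives a retraction $G\to W_i$. It extends to a continuous retraction $r_i:\wh G\to\ol{W_i}\cong\wh{W_i}$, which maps $G$ onto $W_i$ and kills $\ol{W_j}$ for $j\neq i$. In particular $W_i$ is separable.

Suppose that there are elements $1\ne h_i\in H\cap\ol{W_i}$ for three values of $i$. For these values choose finite quotients $Q_i$ of $W_i$ in which $h_i$ survives. The retraction onto $W$ gives a map from $\wh G$ to the completion of the free product of the three $Q_i$. The image of $H$ contradicts Corollary \ref{three}.

So $H\cap\ol{W_i}=1$ for at least eight values of $i$, and Proposition \ref{edges} applies to eight of our edges. We get $d=[k,h]$ with $k=gw=g'w'$, where $g,g'\in G$, $w\in\ol{W_i}$, $w'\in\ol{W_j}$ and $i\ne j$. Applying $r_i$ to $ww'^{-1}=g^{-1}g'$ shows that $w=r_i(g^{-1}g')\in W_i$. Hence $k\in G$.
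\end{proof}

\subsection{The spelling of a commutator}

The next lemma is a version of Wicks' theorem \cite{Wic}. The proof is the standard one by arcs on a surface; compare \cite{Cul}.

\begin{lemma}\label{wicks}
Let $Q$ be a group and let $F$ be free on $s_1,\dots,s_m$. Suppose that
\[
w=s_{i_1}^{\epsilon_1}q_1\cdots s_{i_n}^{\epsilon_n}q_n\qquad(n\ge1,\ q_j\in Q,\ \epsilon_j=\pm1)
\]
is a commutator in $Q*F$, and that $q_j\neq1$ whenever $i_j=i_{j+1}$ and $\epsilon_j=-\epsilon_{j+1}$. Here subscripts are read modulo $n$. Then there is a fixed point free involution $j\mapsto j'$ of $\{1,\dots,n\}$ such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item $i_{j'}=i_j$ and $\epsilon_{j'}=-\epsilon_j$;
\item if $j<j'$, then $q_j\cdots q_{j'-1}$ is conjugate in $Q$ to $(q_{j'}\cdots q_nq_1\cdots q_{j-1})^{-1}$;
\item for all but at most six values of $j$, we have $(j+1)'=j'-1$ and $q_jq_{j'-1}=1$.
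\end{enumerate}
\end{lemma}

\begin{proof}
Realize $Q*F$ as the fundamental group of the wedge of a $K(Q,1)$ and $m$ circles. As $w$ is a commutator, there is a map to this space from a torus with one boundary component, whose restriction to the boundary spells $w$. Make it transverse to the midpoints of the circles. Their preimage consists of closed curves, which we ignore, and disjoint arcs. The arcs pair off the $n$ letters, and (i) holds because the torus is orientable.

Suppose that some arc cuts off a disc. An innermost such arc joins two consecutive letters $j,j+1$, and the disc shows that $q_j=1$. This is excluded, so all the arcs are essential.

Now collapse the $m$ circles to the base point. Cutting the torus along one essential arc leaves an annulus, whose two boundary curves give (ii). Disjoint essential arcs in a one-holed torus fall into at most three parallel classes. The arcs cut the boundary into $n$ segments, and therefore all but at most six segments are sides of rectangles between adjacent parallel arcs. These rectangles give (iii).
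\end{proof}

\subsection{Proof of Proposition \ref{edges}}

Orient the $e_i$ along $L$, and let $v$ be the initial vertex of $e_1$. Choose a finite set $\Omega\subset G$ such that every edge of $[v,dv]$ in the orbit $Ge_i$ belongs to $\Omega e_i$. Here and below, orbits of edges are taken without regard to orientation.

Let $N$ be an open normal subgroup of $\wh G$. Since the $W_i$ are separable, we may take $N$ so small that
\begin{equation}\label{small}
\text{distinct edges of $[v,d^2v]$ in $\textstyle\bigcup_iGe_i$ lie in distinct orbits of $G\cap N$.}
\end{equation}
The compact sets $\ol{W_i}\setminus N$ are disjoint from $H$. So there is an open subgroup $U$ with
\[
H\le U\le HN\qquad\text{and}\qquad U\cap\ol{W_i}\subset N\quad(1\le i\le m).
\]
Put $Q=HN/N$, and write $g\mapsto\bar g$ for the projection $U\to Q$. Let $F$ be free on $s_1,\dots,s_m$.

\smallskip
\noindent\emph{Step 1: a homomorphism to $Q*F$.} For $g\in G_U$, give the oriented edge $ge_i$ the label $\bar gs_i\bar g^{-1}$, and give its reverse the inverse label. This is well defined, because $G_U\cap W_i\subset N$ and there are no inversions. All other edges get the label $1$. For vertices $u,u'$ let $\lambda(u,u')$ be the product of the labels along the geodesic from $u$ to $u'$. Since $T$ is a tree and the labelling is equivariant,
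\[
\lambda(u,u')\lambda(u',u'')=\lambda(u,u''),\qquad\lambda(gu,gu')=\bar g\,\lambda(u,u')\,\bar g^{-1}\quad(g\in G_U).
\]
It follows that $\theta(g)=\lambda(v,gv)\,\bar g$ defines a homomorphism $\theta:G_U\to Q*F$. It extends to the completions, and $x,y\in U$. So $\theta(d)$ is a commutator in $\wh{Q*F}$, and by Theorem \ref{free}(a) it is a commutator in $Q*F$.

\smallskip
\noindent\emph{Step 2: the word $\theta(d)$.} List in order the edges of $L$ which lie in $\bigcup_iG_Ue_i$ as $f_j$, $j\in\Z$, with $f_j=e_j$ for $1\le j\le m$. As $d\in G_U$, there is $n\ge1$ with $df_j=f_{j+n}$ for all $j$. We have $n\geq m$, since the $e_i$ lie in distinct orbits. Write $f_j=k_je_{i_j}$ with $k_j\in G_U$, choosing
\[
k_1=\dots=k_m=1,\qquad k_{j+n}=dk_j .
\]
The edges $f_1,\dots,f_n$ lie in $[v,dv]$, so $k_j\in\Omega W_{i_j}$ for $1\le j\le n$. Let $\epsilon_j=1$ if the oriented edge $k_je_{i_j}$ points along $L$, and $\epsilon_j=-1$ otherwise. Then
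\[
\theta(d)=s_{i_1}^{\epsilon_1}q_1\cdots s_{i_n}^{\epsilon_n}q_n,\qquad q_j=\bar k_j^{-1}\bar k_{j+1}.
\]
If $i_j=i_{j+1}$ and $q_j=1$, then $k_{j+1}k_j^{-1}\in G\cap N$ carries $f_j$ to $f_{j+1}$, contrary to \eqref{small}. So Lemma \ref{wicks} applies.

Let $1\le j\le m$. By (i) we have $i_{j'}=j$, so $j'>m$ and $k_{j'}\in\Omega W_j$. The two products in (ii) telescope, and show that $\bar k_{j'}$ is conjugate in $Q$ to $\bar d^{-1}\bar k_{j'}$. Equivalently,
\[
\bar d=[\bar k_{j'},\bar h]\qquad\text{for some }\bar h\in Q .
\]
If $m=8$, choose $j\le7$ for which (iii) holds. Since $q_j=1$, we get $q_{j'-1}=1$, that is, $\bar k_{j'}=\bar k_{j'-1}$. Also $k_{j'-1}=k_{(j+1)'}\in\Omega W_{j+1}$.

\smallskip
\noindent\emph{Step 3: passage to the limit.} Let $\mathcal X_N$ be the set of pairs $(k,h)\in HN\times HN$ such that $d\in[k,h]N$ and
\[
k\in\Omega W_1N\quad\text{if }m=1,\qquad k\in\bigcup_{j\le7}\big(\Omega W_jN\cap\Omega W_{j+1}N\big)\quad\text{if }m=8 .
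\]
These sets are closed and decrease with $N$. By Step 2 they are non-empty. So they have a common point $(k,h)$, and then $k,h\in H$ and $d=[k,h]$. As $\Omega$ is finite, $\bigcap_N\Omega W_jN=\Omega\,\ol{W_j}$. When $m=8$, a single $j$ serves for a cofinal family of $N$, and hence for all $N$. This proves (a) and (b).\qed

\subsection{Proof of Theorem \ref{free}(b)}\label{sec33}

Put $G=A*B$. Suppose first that $A$ and $B$ satisfy the principle and are conjugacy separable. Then $G$ is conjugacy separable \cite{Ste}. Let $d\in G$ be a commutator in $\wh G$. If $d$ is conjugate into a factor, retract onto that factor and use the principle there. Otherwise $d$ is hyperbolic on the Bass--Serre tree, whose edge stabilizers are trivial. Proposition \ref{edges}(a) gives $d=[k,h]$ with $k\in G$. The elements $k$ and $d^{-1}k=hkh^{-1}$ of $G$ are conjugate in $\wh G$, hence in $G$. So $h$ can be taken in $G$.

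Conversely, suppose that $G$ satisfies the principle. Then so does its retract $A$. Let $a,a_1\in A\setminus\{1\}$ be conjugate in $\wh A$, and take $1\ne b\in B$. The element $aba_1^{-1}b^{-1}$ is a commutator in $\wh G$, and so in $G$. Map $G$ to $(A\times B)*\langle s\rangle$ by the identity on $A$ and by conjugation by $s$ on $B$. We find that
\[
s\,b\,s^{-1}a_1^{-1}s\,b^{-1}s^{-1}a
\]
is a commutator. In Lemma \ref{wicks} the first letter is paired with the second or the fourth. By (ii), in the first case $a=a_1$, and in the second $a$ and $a_1$ are conjugate in $A$. Thus $A$ is conjugacy separable. The same argument applies to $B$.\qed

\section{Bianchi groups}\label{sec4}

\begin{theorem}\label{klein}
Every lattice $\G$ in $\PSL_2(\C)$ has a finite index subgroup $\G_0$ all of whose finitely generated subgroups satisfy the principle.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(I)]
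By the unit theorem, $D$ is $\Z$ or the ring of integers of an imaginary quadratic field. The first case is Corollary \ref{modular}. In the second, a torsion-free finite index subgroup of $\G_D$ embeds as a lattice in $\PSL_2(\C)$, and Theorem \ref{klein} applies.
\end{proof}

We recall what we need about hyperbolic $3$-manifolds; see \cite{AFW} for a general account. After passing to a finite index subgroup, we may assume that $\G$ is torsion-free and that the following hold.

\begin{enumerate}[label=(F\arabic*)]
\item Every finitely generated subgroup $\Delta$ of $\G$ is separable (Agol \cite{Ago}, Wise \cite{Wis}). Consequently, if $\Delta\le G\le\G$, then $\wh\Delta$ maps isomorphically onto the closure of $\Delta$ in $\wh G$.
\item Every geometrically finite subgroup of $\G$ is a retract of a finite index subgroup of $\G$ (\cite{Ago}, \cite{Wis}, \cite{CDW}). This applies to the maximal parabolic subgroups. By tameness and the covering theorem, it also applies to every finitely generated subgroup with non-empty domain of discontinuity.
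\item Every finitely generated subgroup of $\G$ is conjugacy separable. Indeed it is the fundamental group of a compact orientable $3$-manifold by Scott's core theorem, and such groups are conjugacy separable \cite{HWZ}.
\item Given two geodesic planes in $\HH$ at positive distance, there is a closed quasi-Fuchsian surface immersed in $\G\backslash\HH$ with a lift to $\HH$ which is embedded and separates them (Kahn--Markovic \cite{KM}, Cooper--Futer \cite[Theorem 1.1]{CF}).
\end{enumerate}

\subsection{Ten surfaces across a geodesic}

The following construction combines Klein's ping-pong argument with Scott's use of separability to embed compact sets in finite covers \cite{Sco}. We write $S^2$ for the sphere at infinity.

\begin{lemma}\label{ten}
Let $\ell$ be an oriented geodesic line in $\HH$. There are open neighbourhoods $B^-,B^+\subset S^2$ of its initial and terminal points, a finite index subgroup $G\le\G$, and an action of $G$ without inversions on a tree, with a segment $e_1,\dots,e_{10}$ of edges in distinct orbits, such that:
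\begin{enumerate}[label=\upshape(\roman*)]
\item the stabilizers $W_i$ of the $e_i$ generate their free product $W$, and $W$ is a retract of $G$;
\item every loxodromic $d\in G$ with repelling fixed point in $B^-$ and attracting fixed point in $B^+$ is hyperbolic on the tree, and its axis contains $e_1,\dots,e_{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take planes $\Pi_0,\dots,\Pi_{10}$ orthogonal to $\ell$ at successive points. Their closures cut the ball $\HH\cup S^2$ into relatively open pieces $O_0,\dots,O_{11}$, where $O_i$ lies between $\Pi_{i-1}$ and $\Pi_i$ for $1\le i\le10$. Put $B^-=O_0\cap S^2$ and $B^+=O_{11}\cap S^2$. Let $E_i$ be the complement of $O_i$ in the ball.

For $1\le i\le10$, apply (F4) to two planes orthogonal to $\ell$ inside $O_i$. We get a properly embedded topological plane $P_i$ which separates $\Pi_{i-1}$ from $\Pi_i$ and has closure in $O_i$, and a surface group $W_i\le\G$ acting cocompactly on $P_i$. The compact set $E_i\cup\ell$ misses the limit set of $W_i$, so it meets its image under only finitely many elements of $W_i$. Passing to a finite index subgroup of $W_i$, we may assume that the identity is the only such element, and that $W_i$ preserves the sides of $P_i$. Since $P_i$ is invariant and disjoint from $E_i$,
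\[
wE_i\subset O_i\setminus(\ell\cup P_i)\qquad(1\ne w\in W_i).
\]

We have $O_j\subset E_i$ for $j\ne i$. By induction on the length, a reduced word which begins in $W_i$ and ends in $W_j$ maps $E_j$ into $O_i\setminus(\ell\cup P_i)$. In particular it moves $O_0$ off itself. So the $W_i$ generate their free product $W$, and $B^-$ lies in its domain of discontinuity. Moreover,
\begin{equation}\label{pingpong}
wP_j\cap(\ell\cup P_1\cup\dots\cup P_{10})=\emptyset\qquad(w\in W\setminus W_j).
\end{equation}
To see this, first delete the last syllable of $w$ if it lies in $W_j$, and then use $P_j\subset E_i$ for $i\ne j$.

Let $\sigma$ be the segment of $\ell$ from $\Pi_0$ to $\Pi_{10}$. Let $C\subset\HH$ be a compact set containing $\sigma$, with $W_i(C\cap P_i)=P_i$ for each $i$. By (F1) and (F2), there is a finite index subgroup $G\supset W$ which retracts onto $W$ and contains none of the finitely many $g\in\G\setminus W$ with $gC\cap C\ne\emptyset$. If $g\in G$ and $gP_j$ meets $\sigma\cup P_1\cup\dots\cup P_{10}$, it follows that $g\in W$, and then $g\in W_j$ by \eqref{pingpong}.

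Thus the $G$-translates of the $P_i$ form a locally finite family of pairwise disjoint planes. The $P_i$ lie in distinct orbits, and $W_i$ is the stabilizer of $P_i$. Each plane separates $\HH$, so the dual graph is a tree, on which $G$ acts without inversions. Let $e_i$ be the edge dual to $P_i$. The part of $\sigma$ between $\Pi_{i-1}$ and $\Pi_i$ passes from one side of $P_i$ to the other and meets no other plane of the family. So $e_1,\dots,e_{10}$ form a segment, and (i) holds.

Let $d$ be as in (ii), and let $P_1^+$ be the closure in the ball of the side of $P_1$ containing $\Pi_1$. It misses $B^-$, so $d^nP_1^+\subset O_{11}$ for large $n$. Hence $d^ne_1$ lies beyond $e_{10}$ and points in the same direction as $e_1$. It follows that $d^n$ is hyperbolic, with axis containing the segment from $e_1$ to $d^ne_1$. So $d$ is hyperbolic with the same axis.
\end{proof}

\subsection{Proof of Theorem \ref{klein}}

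No geodesic line is contained in a horoball. So there is a compact subset of $\HH$ which meets a $\G$-translate of every line. The oriented lines meeting this set form a compact subset of $S^2\times S^2$. Cover it by finitely many of the sets $B^-\times B^+$ given by Lemma \ref{ten}, and let $G_1,\dots,G_r$ be the corresponding subgroups. Next, let $P$ run over representatives of the finitely many conjugacy classes of maximal parabolic subgroups of $\G$. By (F2), choose a finite index subgroup $G_P$ which retracts onto $P\cong\Z^2$. Let $\G_0$ be a finite index normal subgroup of $\G$ contained in all the $G_\nu$ and all the $G_P$.

Let $\Delta\le\G_0$ be finitely generated, and let $1\ne d\in\Delta$ equal $[x,y]$ in $\wh\Delta$. We are free to conjugate $d$ and $\Delta$ simultaneously by an element of $\G$.

If $d$ is parabolic, we may assume that it lies in one of the groups $P$. Then it survives under the map $\Delta\to G_P\to P\cong\Z^2$, and so in a finite abelian quotient of $\Delta$. This is impossible.

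So $d$ is loxodromic, and we may assume that it satisfies the hypothesis of Lemma \ref{ten}(ii) for some $G=G_\nu$. By (F1) we identify $\wh\Delta$ with the closure of $\Delta$ in $\wh G$. Proposition \ref{criterion} gives $d=[k,h]$ with $h\in\wh\Delta$ and $k\in\wh\Delta\cap G=\Delta$. The elements $k$ and $d^{-1}k$ of $\Delta$ are conjugate in $\wh\Delta$. By (F3) there is $g\in\Delta$ with $d^{-1}k=gkg^{-1}$, that is, $d=[k,g]$.\qed

\section{Hasse failures}\label{sec5}

For a prime ideal $\fp$ of $D$, let $D_\fp$ be the completion. For an integer $n\ge1$, let $\G(n)\le\G_D$ and $\mathcal K(n)\le\prod_\fp\SL_2(D_\fp)$ be the subgroups of matrices congruent to $I$ modulo $n$. We use Serre's theorem \cite{Ser}: if $D^\times$ is infinite, then the surjection
\begin{equation}\label{csp}
\wh{\G_D}\longrightarrow\prod_\fp\SL_2(D_\fp)
\end{equation}
has finite kernel, and it is an isomorphism if some place in $S$ is not complex. Part (II) of Theorem \ref{main} comes from two constructions.

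\begin{proposition}\label{traces}
Let $6\mid n$. There are $t_0\in D$ and a non-zero ideal $\fa\subset D$ with the following property. If $t\in t_0+\fa$ and $t-2$ is a non-zero square in $K_v$ for every $v\in S$, then some $Z\in\G(n)$ of trace $t$ is a commutator in $\mathcal K(n)$ but not in $\G_D$.
\end{proposition}

\begin{proposition}\label{unipotent}
If $D^\times$ is infinite, then every finite index subgroup of $\G_D$ contains a finite index subgroup with infinitely many conjugacy classes of unipotent Hasse failures.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(II)]
The first assertion is Proposition \ref{unipotent}. For the second, \eqref{csp} is an isomorphism. So a finite index subgroup $\Delta$ contains some $\G(n)$ with $6\mid n$, and $\mathcal K(n)\subset\wh\Delta$. The matrices of Proposition \ref{traces} are then Hasse failures in $\Delta$.

It remains to see that there are infinitely many admissible $t$. The ideal $\fa$ is a cocompact lattice in $\prod_{v\in S}K_v$. A translate of a fixed compact subset of this product by a tuple of sufficiently large squares consists of tuples of non-zero squares. Hence there are arbitrarily large admissible $t$.
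\end{proof}

Both constructions start from the following observation. If $Z=[X,Y]$, then $ZY$ is conjugate to $Y$, $ZX^{-1}$ to $X^{-1}$, and $ZYX$ to $YX$. Therefore, as in \cite[Appendix]{GMS},
\begin{equation}\label{tracezero}
\Tr\big((Z-I)B\big)=0\qquad\text{for }B\in\{Y,\ X^{-1},\ YX\}.
\end{equation}

\subsection{A reciprocity law for commutators}

\begin{lemma}\label{reciprocity}
Let $\Sigma$ be a finite set of places of $K$ containing the archimedean and dyadic ones, and let $R$ be the ring of $\Sigma$-integers. Let $Z=\mat abce$ be a commutator in $\SL_2(R)$, and put $\delta=\Tr Z-2$. Suppose that $c$ and $\delta$ are non-zero and coprime in $R$, and that $\delta$ is a square in $K_v$ for all $v\in\Sigma$. Then
\[
\prod_{\fp\notin\Sigma,\ \fp\mid c}\Big(\frac{\delta}{\fp}\Big)^{v_\fp(c)}=1 .
\]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is not a square in $K$. Write $Z=[X,Y]$. For each of the three matrices $B$ in \eqref{tracezero}, $(Z-I)B$ has trace $0$ and determinant $-\delta$. If $c_B$ is its lower left entry, it follows that $\delta$ is a square modulo $c_B$. In particular $c_B\neq0$. Put
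\[
c^*=c\,c_Y\,c_{X^{-1}}\,c_{YX}.
\]
We compute the Hilbert symbols $(c^*,\delta)_v$. They are trivial for $v\in\Sigma$.

Let $\fp\notin\Sigma$ and $\fp\nmid\delta$. Either $c_B$ is a unit at $\fp$, or $\delta$ is a square in $K_\fp$ by Hensel's lemma. In both cases $(c_B,\delta)_\fp=1$. So $(c^*,\delta)_\fp=(c,\delta)_\fp=(\frac\delta\fp)^{v_\fp(c)}$.

Let $\fp\notin\Sigma$ and $\fp\mid\delta$. Modulo $\fp$ the matrix $Z-I$ is nilpotent, and it is non-zero because $\fp\nmid c$. Write it as $u\phi$, with $u$ a column and $\phi$ a row such that $\phi u=0$. Then \eqref{tracezero} says that $\phi Bu=0$, so that $\phi B=\mu(B)\phi$ for a non-zero scalar $\mu(B)$. Hence $c_B\equiv\mu(B)c$. As $\mu$ is multiplicative,
\[
c^*\equiv c^4\mu(Y)\mu(X^{-1})\mu(YX)=c^4\mu(Y)^2\pmod\fp .
\]
So $c^*$ is a square in $K_\fp$, and $(c^*,\delta)_\fp=1$. The product formula for the Hilbert symbol now gives the result.
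\end{proof}

\begin{remark}
Since $a\delta\equiv(a-1)^2\pmod c$, the product in the lemma is the quadratic residue symbol $(\frac ac)$, which is Kubota's symbol \cite{Kub}.
\end{remark}

\begin{example}
For the matrix \eqref{example} take $\Sigma=\{\infty,2,3\}$. Here $\delta=73\equiv1\pmod{24}$ and $(\frac{73}5)=-1$, so the matrix is not a commutator in $\SL_2(\Z[\frac16])$. It is non-scalar modulo every prime, so by Lemma \ref{local}(a) and Serre's theorem it is a commutator in every finite quotient.
\end{example}

\subsection{Proof of Proposition \ref{traces}}

Let
\[
Z_0=\big[\mat1n01,\mat10n1\big]=\begin{bmatrix}a_0&-n^3\\n^3&e_0\end{bmatrix},\qquad a_0=1+n^2+n^4,\quad e_0=1-n^2 .
\]
Note that $\Tr Z_0-2=n^4$ is a square. By Lemma \ref{local}(b), there is a positive power $m$ of $n$ with the following property, for each prime $\fp$ of $D$ dividing $n$. Every $Z\in\SL_2(D_\fp)$ with $Z\equiv Z_0\pmod m$ is the commutator of two matrices congruent to $I$ modulo $n$, and $\Tr Z-2$ is a non-zero square in $K_\fp$.

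By Dirichlet's theorem for ray classes, there is $\pi\equiv1\pmod m$ which generates a prime ideal of $D$. The field $D/\pi D$ has characteristic at least $5$, so it contains a non-square $\alpha\ne-1$. Choose $a_1,e\in D$ with
\[
(a_1,e)\equiv(a_0,e_0)\pmod{n^3m},\qquad(a_1,e)\equiv(\alpha,\alpha^{-1})\pmod\pi .
\]
Put $t_0=a_1+e$ and $\fa=n^3m\pi D$. Given $t$ as in the proposition, set
\[
a=t-e,\qquad c=n^3\pi,\qquad b=(ae-1)/c,\qquad Z=\mat abce .
\]
We have $ae-1\equiv-n^6\pmod{n^3m}$ and $\pi\mid ae-1$. So $b\in D$ and $b\equiv-n^3\pmod m$. Thus $Z\in\G(n)$ and $Z\equiv Z_0\pmod m$.

At the primes dividing $n$, the matrix $Z$ is a commutator of the required kind by the choice of $m$. Modulo any other prime it is non-scalar, because either $c\not\equiv0$, or the prime is $(\pi)$ and $\alpha\ne\alpha^{-1}$. By Lemma \ref{local}(a), $Z$ is a commutator in $\mathcal K(n)$.

Now let $\Sigma$ consist of $S$ and the primes dividing $n$. Then $\delta=t-2$ is a square at every place in $\Sigma$. The only prime outside $\Sigma$ dividing $c$ is $(\pi)$, with multiplicity one, and $\delta\equiv(\alpha-1)^2/\alpha$ is a non-zero non-square modulo $\pi$. By Lemma \ref{reciprocity}, $Z$ is not a commutator in $\G_D$.\qed

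\begin{remark}
Let $D=\Z[\frac1M]$ with $M>1$. Then $\fa$ is generated by an integer prime to $M$. By the Chinese remainder theorem, the integers $t>2$ in $t_0+\fa$ with $t\equiv3\pmod{M^3}$ form an infinite arithmetic progression. For these, $t-2$ is a square at every place in $S$, so they are all traces of Hasse failures.
\end{remark}

\subsection{Proof of Proposition \ref{unipotent}}

Write $E(b)=\mat1b01$, and let $\G_1\le\G_D$ have finite index. The kernel of \eqref{csp} is finite, so after shrinking $\G_1$ we may assume that $\wh{\G_1}$ maps isomorphically onto an open subgroup of $\prod_\fp\SL_2(D_\fp)$. Choose a multiple $n_1$ of $12$ such that this open subgroup contains $\mathcal K(n_1)$, and such that $E(b)\in\G_1$ for all $b\in n_1D$.

Fix a prime $\fq$ of $D$ not dividing $n_1$. By a theorem of Chevalley \cite{Che}, for any $r\ge1$ there is an integer $n_2\geq1$, which may be taken prime to any given integer, such that every unit of $D$ congruent to $1$ modulo $n_2$ is the $r$-th power of a unit. We take $r=|(D/\fq)^\times|$ and $n_2\notin\fq$. Then
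\begin{equation}\label{chevalley}
u\in D^\times,\quad u\equiv1\pmod{n_2}\qquad\Longrightarrow\qquad u\equiv1\pmod\fq .
\end{equation}
Put $n=n_1n_2$ and $\Delta=\G_1\cap\G(n)$, so that $\wh\Delta\cong\mathcal K(n)$. We claim that $E(b)$ is a Hasse failure in $\Delta$ for every $b\in n^3D\setminus\fq$.

For a prime $\fp$ of $D$, let $u=1+n$ if $\fp\mid n$, and $u=2$ otherwise. In the first case $u^2-1=2n(1+\frac n2)$ is $2n$ times a unit of $D_\fp$, and in the second it is a unit. So $b'=b/(u^2-1)\in nD_\fp$, and
\[
E(b)=\big[\mat u00{u^{-1}},E(b')\big].
\]
Hence $E(b)$ is a commutator in $\wh\Delta$.

Suppose that $E(b)=[X,Y]$ with $X,Y\in\Delta$. By \eqref{tracezero}, $X$ and $Y$ are upper triangular. Their diagonal entries are units congruent to $1$ modulo $n_2$. By \eqref{chevalley} they are upper unitriangular modulo $\fq$, and so they commute modulo $\fq$. This gives $b\in\fq$, a contradiction.

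Finally, the ideal $bD$ is generated by the entries of $E(b)-I$, so it is a conjugacy invariant. It takes infinitely many values.\qed

\appendix

\section{Preliminaries}

The first lemma is a form over rings of the classical fact that two $2\times2$ matrices whose commutator has trace $2$ have a common eigenvector. That fact is also used in \cite{Khe} and \cite{GMS}. Recall that $\tau(g)=\Tr g-2$.

\begin{lemma}\label{divide}
Let $R$ be a commutative ring and $X,Y\in\GL_2(R)$. Then $\tau([X,Y])$ divides $\tau([g,h])$ for all $g,h\in\langle X,Y\rangle$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the $R$-algebra generated by $X$ and $Y$, and put $\kappa=XY-YX$. By the Cayley--Hamilton theorem, $\mathcal A$ contains $X^{-1}$ and $Y^{-1}$, and
\[
X\kappa+\kappa X=(\Tr X)\kappa,\qquad Y\kappa+\kappa Y=(\Tr Y)\kappa .
\]
So $\kappa\mathcal A$ is a two-sided ideal of $\mathcal A$, and the quotient is commutative. Hence $gh-hg\in\kappa\mathcal A$, and $\det\kappa$ divides $\det(gh-hg)$. To conclude, note that
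\[
\det(gh-hg)=\det([g,h]-I)\det(hg)=-\tau([g,h])\det(hg),
\]
and likewise for $X,Y$.
\end{proof}

\section{Local analysis}

The following statements are standard; see \cite{AGKS} for more general versions of the first.

\begin{lemma}\label{local}\
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\fp\nmid6$ and $Z\in\SL_2(D_\fp)$ is non-scalar modulo $\fp$, then $Z$ is a commutator in $\SL_2(D_\fp)$.
\item For every $\fp$ and every $n\neq0$, the commutator map of $\SL_2(K_\fp)$ sends each neighbourhood of $(X_0,Y_0)=\big(\mat1n01,\mat10n1\big)$ onto a neighbourhood of $[X_0,Y_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conjugation by $\GL_2(D_\fp)$ preserves the set of commutators. Choose $v$ such that $v,Zv$ is a basis of $D_\fp^2$. In the basis $v,Zv-4v$ the upper left entry of $Z$ is $4$, so
\[
Z=\mat20{*}{1/2}\mat2{*}0{1/2}.
\]
Since $2-\frac12$ is a unit, each factor is conjugate in $\SL_2(D_\fp)$ to $\mat200{1/2}$, which is conjugate to its inverse. So $Z$ is the product of a matrix and a conjugate of its inverse.

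(b) Let $\mathfrak g=\mathfrak{sl}_2(K_\fp)$. Up to translation, the image of the differential at $(X_0,Y_0)$ is $(\operatorname{Ad}X_0-1)\mathfrak g+(\operatorname{Ad}Y_0-1)\mathfrak g$. Its orthogonal complement for the trace form is the common centralizer of $X_0$ and $Y_0$ in $\mathfrak g$, which is zero. Now apply the implicit function theorem.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AH} M. Ab\'ert and P. Heged\H{u}s, \emph{On the number of generators needed for free profinite products of finite groups}, Israel J. Math. 162 (2007).

\bibitem{Ago} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{AGKS} N. Avni, T. Gelander, M. Kassabov and A. Shalev, \emph{Word values in $p$-adic and adelic groups}, Bull. Lond. Math. Soc. 45 (2013), 1323--1330.

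\bibitem{CDW} E. Chesebro, J. DeBlois and H. Wilton, \emph{Some virtually special hyperbolic 3-manifold groups}, Comment. Math. Helv. 87 (2012), 727--787.

\bibitem{Che} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951), 36--44.

\bibitem{CF} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. 23 (2019), 241--298.

\bibitem{Cul} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981), 133--145.

\bibitem{GMS} A. Ghosh, C. Meiri and P. Sarnak, \emph{Commutators in $\SL_2$ and Markoff surfaces I}, arXiv:2110.11030.

\bibitem{HWZ} E. Hamilton, H. Wilton and P. Zalesskii, \emph{Separability of double cosets and conjugacy classes in 3-manifold groups}, J. Lond. Math. Soc. 87 (2013), 269--288.

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

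\bibitem{Khe} A. Khelif, \emph{Finite approximation and commutators in free groups}, J. Algebra 281 (2004), 407--412.

\bibitem{Kub} T. Kubota, \emph{Ein arithmetischer Satz \"uber eine Matrizengruppe}, J. Reine Angew. Math. 222 (1966), 55--57.

\bibitem{MM} G. A. Miller and H. C. Moreno, \emph{Non-abelian groups in which every subgroup is abelian}, Trans. Amer. Math. Soc. 4 (1903), 398--404.

\bibitem{OR} M. Orzech and L. Ribes, \emph{Residual finiteness and the Hopf property in rings}, J. Algebra 15 (1970), 81--88.

\bibitem{Sco} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{Ser} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970), 489--527.

\bibitem{Ste} P. F. Stebe, \emph{A residual property of certain groups}, Proc. Amer. Math. Soc. 26 (1970), 37--42.

\bibitem{Wic} M. J. Wicks, \emph{Commutators in free products}, J. London Math. Soc. 37 (1962), 433--444.

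\bibitem{Wis} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\bibitem{Wu} J. Wu, \emph{Failure of the congruence Hasse principle for commutators in orientable surface groups}, arXiv:2610.36497.

\end{thebibliography}

\end{document}
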